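\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb, amsmath, cite}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\eqdef}{:=}
\newcommand{\bfx}{{\bf x}}
\newcommand{\bfs}{{\bf s}}
\newcommand{\bfv}{{\bf v}}
\newcommand{\bfr}{{\bf r}}
\newcommand{\bfS}{{\bf S}}
\newcommand{\bfY}{{\bf Y}}
\newcommand{\bfZ}{{\bf Z}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calQ}{{\cal Q}}
\newcommand{\calU}{{\cal U}}
\newcommand{\calT}{{\cal T}}
\newcommand{\calZ}{{\cal Z}}
\newcommand{\Csp}{C_{\sf sp}}
\newenvironment{pf}[1][Proof]{\par\noindent\hspace{2em}{\itshape #1: }}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{\it Remark}

\begin{document}
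\title{The Csisz\'ar--Narayan Capacity Formula\\ for General Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For finite alphabets, the deterministic code capacity of an arbitrarily varying
channel with cost constraints is given by a formula of Csisz\'ar and Narayan.
In particular, the capacity vanishes once the jammer's budget exceeds the
symmetrization threshold $\Lambda^*$.

In this paper, we settle whether the formula remains true for general alphabets
and unbounded costs. It does not. We exhibit a channel with Gaussian noise and
quadratic costs whose capacity is positive for budgets up to nearly
$2\Lambda^*$, although above $\Lambda^*$ every restriction of the channel to a
bounded input alphabet has capacity zero. The factor two is optimal, as the
capacity always vanishes above $2\Lambda^*$.

We also identify what the formula does compute. For an arbitrary input alphabet,
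and Polish state and output alphabets under standard regularity assumptions, it
is the capacity of codes that spend a vanishing share of their budget in each
time slot. It is the unrestricted capacity whenever one of the three alphabets
is finite, one of the two costs is bounded, or the channel is additive.
\end{abstract}

\section{Introduction}

The arbitrarily varying channel (AVC) is the standard model of communication in
the presence of a jammer. The law of each output letter depends on the input
letter $x$ and on a state $s$. The jammer knows the code but not the message,
and chooses the states. Inputs cost $g(x)$, states cost $l(s)$, and the two
parties have budgets of $\Gamma$ and $\Lambda$ per letter.

The jammer has two natural attacks. The first is to act as memoryless noise.
Against a code whose letters have distribution $P$, this limits the rate to
\begin{align}
 I(P,\Lambda) = \inf_{S \,:\, E[l(S)] \le \Lambda} I(X;Y),
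\end{align}
where $X$ has law $P$ and $S$ is independent of $X$. The second attack, called
symmetrization, is to pick a false message and imitate it so well that the
receiver cannot tell which of the two messages was sent. Let $\lambda(P)$ be the
least expected cost per letter of this attack, and let $\Lambda^*$ be the supremum
of $\lambda(P)$ over the distributions that the transmitter can afford.

For finite alphabets, Csisz\'ar and Narayan \cite{CN88} proved that these are the
only attacks that matter. If $\Lambda \ne \Lambda^*$, the capacity for
deterministic codes and average error probability is
\begin{align}
 C = \sup \left\{ I(P,\Lambda) : E_P[g(X)] \le \Gamma,\ \lambda(P) > \Lambda \right\},
 \label{eq:CN}
\end{align}
where an empty supremum is zero.

The converse to \eqref{eq:CN} uses two properties of finite alphabets. First,
every code has a large subcode of constant composition, so that a single $P$
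describes all of its codewords. Second, the cost of imitating a codeword is
concentrated around its mean. Both properties are lost when the alphabets are
infinite and the costs are unbounded, as they are under a power constraint. A
code may then use new letters at every block length, and one letter may use up
most of the budget.

This paper decides whether \eqref{eq:CN} survives this loss. The input alphabet is
an arbitrary set, the state and output alphabets are Polish, and $P$ ranges over
finitely supported distributions. Under the regularity assumptions of Sections
\ref{sec:prelim} and \ref{sec:single}, and away from the threshold values of
$\Lambda$, we prove the following.
\begin{enumerate}
 \item Formula \eqref{eq:CN} is false in general. For every $r \in (1,2)$, there
 is a channel with Gaussian noise and quadratic costs whose capacity is positive
 exactly when $\Lambda < r\Lambda^*$ (Theorem \ref{thm:counter}).
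 \item No channel has $r > 2$. Indeed, replacing $\lambda(P) > \Lambda$ by
 $\lambda(P) > \Lambda/2$ turns \eqref{eq:CN} into an upper bound on $C$
 (Theorem \ref{thm:main}).
 \item The right side of \eqref{eq:CN} is always the capacity of {\em spread}
 codes, in which the average cost of each time slot is $o(n)$
 (Theorem \ref{thm:main}).
 \item Formula \eqref{eq:CN} holds for unrestricted codes if either cost is
 bounded, if the output alphabet is finite, or if the channel is additive
 (Section \ref{sec:example}).
\end{enumerate}

The results have two limitations. As in \cite{CN88}, the threshold values of
$\Lambda$ are not treated. Also, for channels outside the classes of item 4, we
bound the unrestricted capacity from both sides but do not give a formula for it.

The AVC and the imitation argument are due to Blackwell, Breiman and Thomasian
\cite{BBT60}, and the symmetrizability condition is due to Ericson
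\cite{Ericson85}; see \cite{LN98} for a survey. The deterministic code capacity
of the scalar Gaussian AVC was found in \cite{CN91}. Colored noise is treated in
\cite{PS19}, and fading in \cite{HK21}.

The closest earlier work is that of Csisz\'ar \cite{Csiszar92}. He carried the
theory over to general alphabets and state sets under continuity assumptions,
starting from finite input alphabets, and obtained explicit capacities for
additive scalar and vector channels with power constraints. Our achievability
proof also goes through finite alphabets. We claim no novelty for it, or for the
special cases covered in \cite{Csiszar92}. To our knowledge, the general converses
and the counterexample are new. The counterexample shows that approximation by
finite input alphabets cannot give the capacity in general.

Section \ref{sec:prelim} describes the model. Section \ref{sec:single} defines the
single-letter quantities and constructs the symmetrizer used in all of the
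converses. Section \ref{sec:coding} proves the general coding theorems, and
Section \ref{sec:example} treats the classes for which \eqref{eq:CN} holds.
The counterexample is in Section \ref{sec:Gaussian}, and Section
\ref{sec:conclusion} concludes. Two proofs are deferred to the Appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Alphabets and Costs}

The input alphabet $\calX$ is any set. The state alphabet $\calS$ and the output
alphabet $\calY$ are Polish spaces with their Borel $\sigma$-fields. Logarithms
are natural. For a function $f$ and a probability measure $\mu$, we write
$f(\mu) \eqdef \int f \, d\mu$.

\begin{definition}
\label{def:avc}
An AVC consists of probability measures $W(\cdot|x,s)$ on $\calY$ and cost
functions $g : \calX \to [0,\infty)$ and $l : \calS \to [0,\infty)$ such that
\begin{enumerate}
 \item for each $x$, the map $s \mapsto W(\cdot|x,s)$ is weak* continuous,
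 \item for each $t$, the set $\{s : l(s) \le t\}$ is compact, and
 \item $g(x_0) = 0$ and $l(s_0) = 0$ for some $x_0$ and $s_0$.
\end{enumerate}
\end{definition}

For a probability measure $Q$ on $\calS$, let
$QW_x \eqdef \int W(\cdot|x,s)\, Q(ds)$. By the first condition, $QW_x$ is weak*
continuous in $Q$. By the second, $l$ is lower semi-continuous and the set
$\calQ_t \eqdef \{Q : l(Q) \le t\}$ is tight and closed, hence weak* compact.

To quantize the output we use the following fact.

\begin{lemma} \cite[Section III-B]{Mitran10}
\label{lem:field}
For every probability measure $\mu$ on a Polish space, the Borel $\sigma$-field is
generated by a field of sets whose boundaries have $\mu$-measure zero.
\end{lemma}

\subsection{Codes and Capacities}

Fix budgets $\Gamma > 0$ and $\Lambda > 0$. A state sequence $\bfs \in \calS^n$ is
{\em admissible} if $\sum_i l(s_i) \le n\Lambda$. A code of length $n$ consists of
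codewords $\bfx(1), \ldots, \bfx(M) \in \calX^n$, each with
$\sum_i g(x_i(m)) \le n\Gamma$, and a Borel decoder $\hat m$ on $\calY^n$.
Its error probability is
\begin{align}
 P_e \eqdef \sup_{\bfs \text{ admissible}} \frac{1}{M} \sum_{m=1}^M
 W^n\big( \{\hat m \ne m\} \,\big|\, \bfx(m), \bfs \big),
\end{align}
where $W^n$ is the product channel.

A sequence of codes, one for each $n$, achieves the rate $R$ if $P_e \to 0$ and
$\liminf \frac1n \log M \ge R$. The capacity $C$ is the supremum of achievable
rates.

\begin{definition}
A sequence of codes is {\em spread} if
\begin{align}
 \max_{1 \le i \le n} \frac{1}{M} \sum_{m=1}^M g(x_i(m)) = o(n).
\end{align}
The supremum of the rates achieved by spread sequences is denoted by $\Csp$.
\end{definition}

\begin{remark}
Codes over a fixed finite alphabet are spread. So are codes whose letters all
cost $o(n)$, codes that meet the budget $\Gamma$ on average in every time slot,
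and codes that are closed under cyclic shifts.
\end{remark}

\subsection{Two Examples}
\label{sec:prelim:ex}

We call an AVC {\em additive} if
\begin{align}
 W(\cdot|x,s) = N(\cdot\,|\,\phi(x) + \psi(s)).
 \label{eq:additive}
\end{align}
Here $\phi$ and $\psi$ take values in $\reals^d$, $\psi$ is Borel, and $N$ is a
kernel, defined on a Borel subset of $\reals^d$, that maps distinct input laws to
distinct output laws. Adding noise whose characteristic function has no zeros is
such a kernel. So is drawing a Poisson variable with a given mean. The costs are
arbitrary.

The second example is the {\em switched Gaussian channel} with parameter
$\kappa > 1$. The receiver has two antennas. The jammer sends a signal $s$ to one
of them, and decides which one receives the transmitter's signal. Thus
$\calX = \reals$, $\calS = \reals \times \{0,1\}$, $\calY = \reals^2$,
$g(x) = x^2$, and in state $(s,b)$,
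\begin{align}
 Y = \begin{cases} (x,s) + Z & b = 0 \\ (s,x) + Z & b = 1, \end{cases}
 \qquad
 l(s,b) = \begin{cases} s^2 & b = 0 \\ \kappa s^2 & b = 1, \end{cases}
 \label{eq:switched}
\end{align}
where $Z$ is a standard Gaussian vector.

\section{Single-Letter Quantities}
\label{sec:single}

\subsection{Definitions}

Let $\calP$ be the set of finitely supported distributions $P$ on $\calX$ with
$g(P) \le \Gamma$. Write $I_Q(P)$ for the mutual information across the channel
$x \mapsto QW_x$ with input law $P$, and let
\begin{align}
 I(P,t) \eqdef \inf_{Q \in \calQ_t} I_Q(P).
\end{align}
This quantity is non-negative, concave in $P$ and convex in $t$. Throughout, we
assume that it is bounded for some weaker jammer:
\begin{align}
 I_0 \eqdef \sup_{P \in \calP} I(P,t_0) < \infty
 \quad \text{for some } t_0 \in [0,\Lambda).
 \label{eq:finite}
\end{align}
For the switched Gaussian channel, the state $(0,0)$ gives
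$I_0 \le \frac12 \log(1+\Gamma)$ with $t_0 = 0$.

\begin{definition}
A {\em symmetrizer} on a finite set $A \subset \calX$ is a family
$U = (U_x)_{x \in A}$ of probability measures on $\calS$ such that
\begin{align}
 U_{x'} W_x = U_x W_{x'} \quad \text{for all } x, x' \in A.
 \label{eq:sym}
\end{align}
Its {\em price} is the function $c(x) \eqdef l(U_x)$. For $P \in \calP$, let
$\lambda(P)$ be the infimum of $c(P)$ over all symmetrizers on the support of $P$,
with $\lambda(P) = \infty$ if there are none.
\end{definition}

The restriction of a symmetrizer to a subset is a symmetrizer, so $\lambda$ is
concave. We set
\begin{align}
 \Lambda^* \eqdef \sup_{P \in \calP} \lambda(P), \qquad
 F(t) \eqdef \sup \{ I(P,\Lambda) : P \in \calP,\ \lambda(P) > t \},
\end{align}
so that the right side of \eqref{eq:CN} is $F(\Lambda)$.

\begin{remark}
\label{rem:positive}
If $\lambda(P) > \Lambda$, then $I(P,\Lambda) > 0$. Indeed, mutual information is
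weak* lower semi-continuous, so the infimum over $\calQ_\Lambda$ is attained at
some $Q$. If it were zero, then $QW_x$ would be constant on the support of $P$,
and $U_x \equiv Q$ would be a symmetrizer of price at most $\Lambda$. Hence
$F(\Lambda) > 0$ exactly when $\Lambda < \Lambda^*$.
\end{remark}

\subsection{A Symmetrizer with Controlled Price}

A symmetrizer of small average price may still be very expensive on a few letters
that cost the transmitter nothing. The next lemma shows that this can be avoided,
with constants that do not depend on $P$. It takes the place of the constant
composition argument.

\begin{lemma}
\label{lem:price}
Let $t > 0$ with $t \ne \Lambda^*$, and let $F(t) < R < \infty$. There are
$\epsilon \in (0,t)$ and $K < \infty$ such that every $P \in \calP$ with
$I(P,\Lambda) \ge R$ has a symmetrizer on its support whose price satisfies
\begin{align}
 c(P) \le t - \epsilon, \qquad c(x) \le K(\Gamma + g(x))
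 \text{ for all $x$ in the support of $P$.}
 \label{eq:price}
\end{align}
\end{lemma}

\begin{pf}
We first find $\theta \in (0,1)$ and $\epsilon \in (0,t/2)$ such that, for
$\tilde P \in \calP$,
\begin{align}
 I(\tilde P,\Lambda) \ge (1-\theta)R \quad \text{implies} \quad
 \lambda(\tilde P) \le t - 2\epsilon.
 \label{eq:gap}
\end{align}
If $\Lambda^* < t$, this is immediate. Otherwise, there are $P_1 \in \calP$ and a
finite $t_1 > t$ with $\lambda(P_1) \ge t_1$. Choose $\theta$ with
$(1-\theta)^2 R > F(t)$. By concavity, the mixture
$(1-\theta)\tilde P + \theta P_1$ has $I(\cdot,\Lambda) > F(t)$, so its value of
$\lambda$ is at most $t$. Concavity of $\lambda$ now gives
$\lambda(\tilde P) \le t - \theta(t_1-t)/(1-\theta)$, which proves \eqref{eq:gap}.
Statement \eqref{eq:gap} remains true when $\theta$ is decreased, so we may assume
that $t - 2\epsilon < (1-\theta)(t-\epsilon)$.

Now let $I(P,\Lambda) \ge R$, and let $A$ consist of $x_0$ and the support of $P$.
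Let $\calP'$ be the compact convex set of all $P' \in \calP$ supported in $A$ with
$P'(x_0) \ge 1/2$. For each $P' \in \calP'$, the mixture $(1-\theta)P + \theta P'$
has support $A$ and satisfies the hypothesis of \eqref{eq:gap}. The finite price
functions of symmetrizers on $A$ therefore form a non-empty convex subset of
$\reals^A$. Letting $c$ range over this set, the minimax theorem \cite{Sion58}
gives
\begin{align}
 \inf_c \max_{P' \in \calP'} \big[ (1-\theta) c(P) + \theta c(P') \big]
 = \sup_{P' \in \calP'} \inf_c \big[ (1-\theta) c(P) + \theta c(P') \big]
 \le t - 2\epsilon.
\end{align}
Hence a single symmetrizer satisfies
\begin{align}
 (1-\theta)c(P) + \theta c(P') \le (1-\theta)(t-\epsilon)
 \quad \text{for all } P' \in \calP'.
\end{align}
In particular, $c(P) \le t - \epsilon$. For $x \in A$, take
$P' = (1-w)\delta_{x_0} + w\delta_x$ with $w = \Gamma/(2\Gamma + 2g(x))$. Then
$\theta w c(x) \le t$, which is the second bound with $K = 2t/(\theta\Gamma)$.
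\end{pf}

\section{Coding Theorems}
\label{sec:coding}

\subsection{Achievability}

We use the direct part of the finite alphabet theorem in the following form.

\begin{theorem} \cite[Theorem 3]{CN88}
\label{thm:finite}
Consider an AVC whose three alphabets are finite. If $P \in \calP$ has full support
and no symmetrizer on $\calX$ has $c(P) \le \Lambda$, then every rate
$R < I(P,\Lambda)$ is achievable.
\end{theorem}

\begin{theorem}
\label{thm:direct}
Every AVC satisfies $C \ge \Csp \ge F(\Lambda)$.
\end{theorem}
\begin{pf}
The reduction to Theorem \ref{thm:finite} is given in the Appendix.
\end{pf}

\subsection{The Two Attacks}

For a code of length $n$, let $P_n$ be the law of $x_i(m)$ when $i$ and $m$ are
independent and uniform. A code contains finitely many letters, so
$P_n \in \calP$. The first lemma describes the memoryless attack.

\begin{lemma}
\label{lem:fano}
If a sequence of codes achieves the rate $R$, then
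$\liminf_n I(P_n,\Lambda) \ge R$.
\end{lemma}

\begin{pf}
Fix $\theta \in (0,1)$, and let $t = (1-\theta)\Lambda + \theta t_0 < \Lambda$.
Given $Q \in \calQ_t$, let $Q'$ be $Q$ conditioned on $\{l \le \sqrt n\}$. The
discarded mass $\alpha$ is at most $\Lambda/\sqrt n$. Under $Q'$, the cost has mean
at most $t$ and variance at most $\Lambda\sqrt n$. By Chebyshev's inequality, the
error probability against i.i.d.\ states of law $Q'$ is at most
\begin{align}
 e_n \eqdef P_e + \frac{\Lambda}{(\Lambda-t)^2\sqrt n}.
\end{align}
Fano's inequality and concavity give $(1-e_n)\log M \le n I_{Q'}(P_n) + \log 2$.

Let the state have law $Q$, and let $T$ indicate the event $\{l \le \sqrt n\}$.
Since $I(X;Y) \ge I(X;Y|T) - H(T)$, we have
$I_Q(P_n) \ge (1-\alpha)I_{Q'}(P_n) - h(\alpha)$, where $h$ is the binary entropy.
These bounds are uniform in $Q$, so $\liminf_n I(P_n,t) \ge R$. By convexity and
\eqref{eq:finite}, $I(P_n,t) \le I(P_n,\Lambda) + \theta I_0$. Now let
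$\theta \to 0$.
\end{pf}

The second lemma is the imitation argument of \cite{BBT60,Ericson85}, stated as a
coupling inequality.

\begin{lemma}
\label{lem:couple}
Let $(m,\bfS,\bfY)$ and $(m',\bfS',\bfY')$ be defined on one probability space,
where $m$ and $m'$ are independent uniform messages. Suppose that $\bfS$ is
independent of $m$, that $\bfY$ has law $W^n(\cdot|\bfx(m),\bfS)$ given $(m,\bfS)$,
and that the same holds for the primed triple. Then
\begin{align}
 \Pr[\bfY = \bfY', \text{ and } \bfS, \bfS' \text{ are both admissible}]
 \le 2P_e + 1/M.
 \label{eq:couple}
\end{align}
\end{lemma}

\begin{pf}
On this event, one of three things happens: $m = m'$; or $\bfS$ is admissible and
$\hat m(\bfY) \ne m$; or $\bfS'$ is admissible and $\hat m(\bfY') \ne m'$. Their
probabilities are at most $1/M$, $P_e$ and $P_e$.
\end{pf}

Any symmetrizer $U$ on the letters of a code gives such a pair of triples, which
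we call the {\em glued experiment}. Given $(m,m')$, the time slots are independent.
In slot $i$, write $x = x_i(m)$ and $x' = x_i(m')$, and draw $Y_i = Y_i'$ from the
common law in \eqref{eq:sym}. Draw $S_i$ from its conditional law given $Y_i$
under $U_{x'}(ds)W(dy|x,s)$. Draw $S_i'$ in the same way under
$U_x(ds)W(dy|x',s)$. Given $(m,m')$, the sequence $\bfS$ has law
$\prod_i U_{x_i(m')}$, which does not involve $m$, and similarly for $\bfS'$. So
Lemma \ref{lem:couple} applies. With
\begin{align}
 a_i(m) \eqdef c(x_i(m))/n,
\end{align}
the conditional means of $l(S_i)/n$ and $l(S_i')/n$ are $a_i(m')$ and $a_i(m)$,
respectively. Moreover, $E[\sum_i a_i(m)] = c(P_n)$.

If $c(P_n) \le \Lambda - \epsilon$, Markov's inequality makes each of $\bfS$ and
$\bfS'$ admissible with probability at least $\epsilon/\Lambda$. The difficulty is
that these two events may be disjoint. The next lemma shows that they overlap
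unless the two mean costs are large in a common slot. It is a two-sum relative of
the small deviation bounds in \cite{Feige06}.

\begin{lemma}
\label{lem:two}
For $0 < \epsilon < \Lambda$, there are $\rho > 0$ and $\pi > 0$ with the following
property. Let $(\xi_i,\xi_i')$ be finitely many independent pairs of non-negative
random variables with means $(a_i,a_i')$. If
\begin{align}
 \sum_i a_i \le \Lambda - \epsilon, \qquad \sum_i a_i' \le \Lambda - \epsilon,
 \qquad \sum_i a_i a_i' \le \rho,
\end{align}
then $\Pr[\sum_i \xi_i \le \Lambda,\ \sum_i \xi_i' \le \Lambda] \ge \pi$.
\end{lemma}

\begin{remark}
Nothing is assumed about higher moments, or about the dependence within a pair.
\end{remark}

\begin{pf}
This is proved in the Appendix.
\end{pf}

\subsection{Converses}

\begin{theorem}
\label{thm:main}
Consider any AVC that satisfies \eqref{eq:finite}.
\begin{enumerate}
 \item If $\Lambda \ne \Lambda^*$, then $\Csp = F(\Lambda)$.
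 \item If $\Lambda \ne 2\Lambda^*$, then $F(\Lambda) \le C \le F(\Lambda/2)$.
\end{enumerate}
In particular, $C > 0$ if $\Lambda < \Lambda^*$, and $C = 0$ if
$\Lambda > 2\Lambda^*$.
\end{theorem}

\begin{pf}
The lower bounds are Theorem \ref{thm:direct}, and positivity is Remark
\ref{rem:positive}. For the upper bounds, take $t = \Lambda$ in part 1 and
$t = \Lambda/2$ in part 2, and suppose that a sequence of codes achieves a rate
above $F(t)$. Then $2P_e + 1/M \to 0$. Choose $R$ strictly between $F(t)$ and this
rate. By Lemmas \ref{lem:fano} and \ref{lem:price}, for all large $n$ there is a
symmetrizer on the letters of the code that satisfies \eqref{eq:price} with
$P = P_n$. The constants $\epsilon$ and $K$ do not depend on $n$. We obtain a
contradiction by bounding the left side of \eqref{eq:couple} away from zero in the
glued experiment.

i) Here the codes are spread. Let $\bar a_i \eqdef E[a_i(m)]$. The second bound in
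\eqref{eq:price} gives
\begin{align}
 \max_i \bar a_i \to 0. \label{eq:light}
\end{align}
Call a message {\em cheap} if $\sum_i a_i(m) \le \Lambda - \epsilon/2$. By Markov's
inequality, a fraction at least $\epsilon/(2\Lambda)$ of the messages are cheap.
Since $m$ and $m'$ are independent,
\begin{align}
 E\Big[ \sum_i a_i(m) a_i(m') \Big] = \sum_i \bar a_i^2
 \le \Lambda \max_i \bar a_i \to 0.
\end{align}
Let $\rho$ and $\pi$ be given by Lemma \ref{lem:two} for $\epsilon/2$. With
probability at least $\epsilon^2/(4\Lambda^2) - o(1)$, both messages are cheap and
$\sum_i a_i(m)a_i(m') \le \rho$. Given any such pair, $\bfS$ and $\bfS'$ are both
admissible with probability at least $\pi$.

ii) Here $c(P_n) \le \Lambda/2 - \epsilon$, so the combined cost
$\frac1n \sum_i (l(S_i) + l(S_i'))$ has mean at most $\Lambda - 2\epsilon$. With
probability at least $2\epsilon/\Lambda$ it is at most $\Lambda$, and then both
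sequences are admissible.
\end{pf}

\section{Examples}
\label{sec:example}

We now give three classes of channels for which \eqref{eq:CN} holds without any
restriction on the codes. Throughout this section, $\Lambda \ne \Lambda^*$.

Each proof begins like that of Theorem \ref{thm:main} with $t = \Lambda$. We assume
that a sequence of codes achieves a rate above $F(\Lambda)$, and obtain
symmetrizers with $c(P_n) \le \Lambda - \epsilon$. It remains to construct a
coupling for which the left side of \eqref{eq:couple} stays away from zero.

\subsection{Bounded Costs}

\begin{corollary}
\label{cor:bounded}
If $g$ or $l$ is bounded, then $C = F(\Lambda)$.
\end{corollary}

\begin{pf}
If $g$ is bounded, every sequence of codes is spread. If $l$ is bounded, then
$\bar a_i \le \sup l/n$. This gives \eqref{eq:light}, which was the only use of
spreadness in the proof of Theorem \ref{thm:main}.
\end{pf}

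\subsection{Finite Output Alphabets}

\begin{theorem}
\label{thm:finiteY}
If $\calY$ is finite, then $C = F(\Lambda)$.
\end{theorem}

\begin{remark}
Together with Corollary \ref{cor:bounded}, this shows that \eqref{eq:CN} can fail
only if all three alphabets are infinite.
\end{remark}

\begin{pf}
The jammer will stay silent in a bounded number of expensive slots and rely on the
outputs there agreeing by chance. Conditioning on these outputs can make other
slots expensive, so the slots must be chosen adaptively.

Define cheap messages, $\rho$ and $\pi$ as before, and let
$\delta = \rho/(2\Lambda)$. Let $\bfY^0$ be the output when every state is $s_0$.
Condition on $m$ being cheap, and reveal coordinates of $\bfY^0$ one at a time as
follows. If some unrevealed $i$ has the property that the conditional mean of
$a_i(m)$, given all that has been revealed, exceeds $\delta$, reveal $Y_i^0$ for the
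least such $i$. Otherwise, stop.

Let $i_1, \ldots, i_T$ be the revealed slots. The event $\{T \ge k\}$ and the index
$i_k$ are determined by the first $k-1$ revealed outputs. Therefore
\begin{align}
 \Lambda \ge E\Big[ \sum_{k=1}^T a_{i_k}(m) \Big] \ge \delta E[T].
\end{align}
So $T \le 2\Lambda/\delta$ with probability at least $1/2$. The procedure has at
most $|\calY|^{2\Lambda/\delta}$ final outcomes of this length or less. Hence there
is one, with revealed set $D$ and revealed values $y_D$, such that the event
$G \eqdef \{m \text{ is cheap},\ Y_D^0 = y_D\}$ satisfies
\begin{align}
 \Pr[G] \ge \pi_0 \eqdef \frac{\epsilon}{4\Lambda} |\calY|^{-2\Lambda/\delta},
 \qquad E[a_i(m) \,|\, G] \le \delta \text{ for } i \notin D.
\end{align}

Use the glued experiment outside $D$. For $i \in D$, set $S_i = S_i' = s_0$, and
draw $Y_i$ and $Y_i'$ independently from $W(\cdot|x_i(m),s_0)$ and
$W(\cdot|x_i(m'),s_0)$. The hypotheses of Lemma \ref{lem:couple} still hold.

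With probability at least $\pi_0^2$, both messages are cheap and
$Y_D = Y_D' = y_D$, in which case $\bfY = \bfY'$. Given this event, $m$ and $m'$ are
independent, each with the law of $m$ given $G$. The sum
$\sum_{i \notin D} a_i(m)a_i(m')$ then has mean at most $\delta\Lambda = \rho/2$, so
it is at most $\rho$ with probability at least $1/2$. Given $(m,m')$, the slots
outside $D$ are independent of those in $D$, and Lemma \ref{lem:two} applies to
them. The left side of \eqref{eq:couple} is thus at least $\pi_0^2\pi/2$.
\end{pf}

\subsection{Additive Channels}

\begin{theorem}
\label{thm:additive}
If the AVC is additive in the sense of \eqref{eq:additive}, then $C = F(\Lambda)$.
\end{theorem}

\begin{pf}
Let $S_x$ have law $U_x$. Since $N$ separates input laws, \eqref{eq:sym} implies
that $\phi(x) + \psi(S_{x'})$ and $\phi(x') + \psi(S_x)$ have the same law.
Subtracting $\phi(x) + \phi(x')$, we see that the law $\nu$ of
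$\psi(S_x) - \phi(x)$ does not depend on $x$.

Draw $V_1, \ldots, V_n$ i.i.d.\ from $\nu$, independently of $(m,m')$. In slot $i$,
write $x = x_i(m)$ and $x' = x_i(m')$. Draw $S_i$ from $U_{x'}$ conditioned on
$\psi(S_i) - \phi(x') = V_i$, and $S_i'$ from $U_x$ conditioned on
$\psi(S_i') - \phi(x) = V_i$, all of these draws being conditionally independent.
Then $\bfS$ is independent of $m$, and $\bfS'$ is independent of $m'$. In both
triples the input to $N$ is $\phi(x) + \phi(x') + V_i$, so we may take
$\bfY = \bfY'$.

Given $V_1, \ldots, V_n$, the sequences $\bfS$ and $\bfS'$ are independent and
identically distributed. By the inequalities of Jensen and Markov, both are
admissible with probability at least
$\Pr[\bfS \text{ is admissible}]^2 \ge (\epsilon/\Lambda)^2$.
\end{pf}

\begin{remark}
As an illustration, let $\calX = \calS = [0,\infty)$ with $g(x) = x$ and
$l(s) = s$, and let $Y$ be Poisson with mean $x + s$. If $P(0) > 0$, the proof above
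shows that every symmetrizer has the form $S_x = x + V$ with $V \ge 0$, so that
$\lambda(P) = g(P)$. Any $P \in \calP$ can be given an atom at $0$ and mean $\Gamma$
by mixing in an arbitrarily small amount of another distribution. Hence
$C = \sup_{P \in \calP} I(P,\Lambda)$ for $\Lambda < \Gamma$, and $C = 0$ for
$\Lambda > \Gamma$.
\end{remark}

\section{The Switched Gaussian Channel}
\label{sec:Gaussian}

In part 2 of Theorem \ref{thm:main}, the jammer was charged for both $\bfS$ and
$\bfS'$. This may look wasteful, but it cannot be avoided. On the channel
\eqref{eq:switched}, two different inputs can explain the same noiseless output
only if exactly one of the two explanations uses the switch. If a single letter
carries most of the energy, then one explanation bears nearly all of the combined
cost.

\begin{theorem}
\label{thm:counter}
The switched Gaussian channel has $\Lambda^* = (1+\kappa)\Gamma/2$, and its capacity
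is positive if and only if $\Lambda < \kappa\Gamma$.
\end{theorem}

\begin{remark}
For $\Lambda^* < \Lambda < \kappa\Gamma$, we have $C > 0 = F(\Lambda) = \Csp$. Thus
\eqref{eq:CN} fails, and no bounded set of input letters supports a positive rate.
The ratio $\kappa\Gamma/\Lambda^* = 2\kappa/(1+\kappa)$ takes every value in
$(1,2)$, so the constant $2$ in Theorem \ref{thm:main} is optimal.
\end{remark}

\begin{remark}
The code below sends a short label and uses it to resolve a list. This device is
familiar from \cite{Ahlswede78,Guruswami03}, and the bound on the list is a form of
the Johnson bound. A constrained jammer can usually defeat a short prefix by
concentrating its budget there. Here the transmitter concentrates its own budget
as well.
\end{remark}

\begin{pf}
Let $U_x$ be uniform on $\{(x,0),(x,1)\}$. This is a symmetrizer on every finite
set, with price $(1+\kappa)x^2/2$. We claim that it is the only one on a set of at
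least three points. Since Gaussian convolution is injective, \eqref{eq:sym} must
hold for the noiseless pair in \eqref{eq:switched}. For $x \ne x'$, this pair must
contain both $x$ and $x'$, so $U_x$ is supported on $\{x\} \times \{0,1\}$. Writing
$\beta_x = U_x(b=1)$, condition \eqref{eq:sym} becomes $\beta_x + \beta_{x'} = 1$.
On three points this forces $\beta_x = 1/2$. Hence $\Lambda^* = (1+\kappa)\Gamma/2$.

If $\Lambda \ge \kappa\Gamma$, then in the glued experiment for this symmetrizer
$\bfS$ and $\bfS'$ are always admissible. Lemma \ref{lem:couple} gives
$P_e \ge 1/4$ whenever $M \ge 2$, so $C = 0$.

Now suppose that $\Lambda < \kappa\Gamma$. Choose constants with
\begin{align}
 \frac{\Lambda}{\kappa} < \gamma < \Gamma, \quad 0 < p < \Gamma - \gamma, \quad
 \eta = \min\Big\{ \frac18, \frac{p}{128\Lambda} \Big\}, \quad
 0 < R < \min\Big\{ \frac{\eta^2}{4}, \frac{p}{256} \Big\},
\end{align}
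and let $M = \lceil e^{nR} \rceil$.

{\em Encoding:} For large $n$, there are unit vectors $\bfv_1, \ldots, \bfv_M$ in
$\reals^{n-1}$ with $|\langle \bfv_m, \bfv_k \rangle| \le \eta$ for $m \ne k$.
Indeed, by Hoeffding's inequality, normalized random sign vectors fail this
condition with probability at most $M^2 e^{-(n-1)\eta^2/2} < 1$. Let
$L = \lfloor n^{1/8} \rfloor$, and give message $m$ the label $j(m) = m \bmod L$.
Its codeword is
\begin{align}
 \bfx(m) = \Big( \sqrt{\gamma n} + j(m)\, n^{1/4},\ \sqrt{pn}\, \bfv_m \Big).
\end{align}
The energy of this codeword is $(\gamma + p)n + o(n)$, which is at most $n\Gamma$
for large $n$.

{\em Decoding:} Let $\tau_n$ be the midpoint of $\sqrt{\Lambda n/\kappa}$ and
$\sqrt{\gamma n}$. In the first slot, the receiver reads the first antenna if its
value exceeds $\tau_n$, and the second antenna otherwise. It estimates the label by
rounding to the nearest level $\sqrt{\gamma n} + jn^{1/4}$. In the other slots it
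adds the two antennas, which gives
\begin{align}
 \bfr = \sqrt{pn}\, \bfv_m + \bfs + \bfZ'
\end{align}
regardless of the switch. Here $\bfs \in \reals^{n-1}$ is the jamming signal, with
$\|\bfs\|^2 \le n\Lambda$, and $\bfZ'$ has i.i.d.\ ${\cal N}(0,2)$ entries. Among the
messages $k$ with the estimated label, the receiver picks one that maximizes
$\langle \bfv_k, \bfr \rangle$.

{\em Error analysis:} Fix an admissible state sequence. If $b = 0$ in the first
slot, the first antenna receives the transmitter's signal, which is at least
$\sqrt{\gamma n}$. If $b = 1$, it receives the jamming signal, whose magnitude is
then at most $\sqrt{\Lambda n/\kappa}$. Both bounds are at a distance of order
$\sqrt n$ from $\tau_n$, and the levels are $n^{1/4}$ apart. So the label is correct
with probability tending to one, uniformly over messages and admissible states.

Call a message $k$ {\em favored} if $|\langle \bfv_k, \bfs \rangle| > \sqrt{pn}/8$.
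Suppose that there are $J \ge 1$ favored messages. Summing their vectors with
suitable signs and applying the Cauchy--Schwarz inequality gives
\begin{align}
 J\sqrt{pn}/8 < \sqrt{n\Lambda}\, \sqrt{J + \eta J^2}.
\end{align}
Thus $p/(64\Lambda) < 1/J + \eta$, and so $J < 128\Lambda/p$. The fraction of
messages whose label is that of a favored message is at most
$J\lceil M/L \rceil/M$, which tends to zero.

Let $m$ be any other message. Except with probability $2Me^{-pn/256} \to 0$, we have
$|\langle \bfv_k, \bfZ' \rangle| \le \sqrt{pn}/8$ for all $k$. In that case, for
every $k \ne m$ with $j(k) = j(m)$,
\begin{align}
 \langle \bfv_m, \bfr \rangle \ge \tfrac34 \sqrt{pn} > \tfrac38 \sqrt{pn}
 \ge \langle \bfv_k, \bfr \rangle.
\end{align}
Hence $P_e \to 0$, and $C \ge R > 0$.
\end{pf}

\section{Conclusion}
\label{sec:conclusion}

For general alphabets, the Csisz\'ar--Narayan formula is the capacity of spread
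codes. It is the unrestricted capacity when a cost is bounded, the output alphabet
is finite or the channel is additive. In general it is only a lower bound. A code
that concentrates its energy in one time slot can raise the jamming threshold by
any factor less than two, and no code can raise it by more than two.

\appendix

\begin{pf}[Proof of Theorem \ref{thm:direct}]
Let $P \in \calP$ have $\lambda(P) > \Lambda$, and let $R < R' < I(P,\Lambda)$. By
concavity, mixing in a small atom at $x_0$ preserves these inequalities. We may
therefore assume that the support $A$ of $P$ contains $x_0$.

We first quantize the output. Fix $Q \in \calQ_\Lambda$, and apply Lemma
\ref{lem:field} to the average of the measures $QW_x$, $x \in A$. Mutual information
is the supremum of its quantized versions over finite partitions taken from a
generating field \cite[Lemma 5.5.1]{Gray90}. So some finite partition of $\calY$
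into sets with null boundaries has quantized mutual information greater than $R'$
under $Q$. By the portmanteau theorem, the probabilities of its cells are
continuous at $Q$, and the same inequality holds on a neighborhood of $Q$. Finitely
many such neighborhoods cover $\calQ_\Lambda$.

Next, let $\calU$ be the set of all families $U = (U_x)_{x \in A}$ with
$\sum_x P(x)l(U_x) \le \Lambda$. It is a closed subset of
$\prod_x \calQ_{\Lambda/P(x)}$, hence compact, and it contains no symmetrizer. So
each $U \in \calU$ has $U_{x'}W_x \ne U_xW_{x'}$ for some $x,x'$. By Lemma
\ref{lem:field}, these two measures differ on a set whose boundary is null for
both. The difference stays bounded away from zero on a neighborhood of $U$, and
finitely many such neighborhoods cover $\calU$.

Let $\calZ$ be a common finite refinement of all the partitions and sets so chosen.
Let $\tilde W(\cdot|x,s)$ be the quantized channel, and let $\tilde W^s$ be its
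$A \times \calZ$ stochastic matrix in state $s$. For some $\delta > 0$,
\begin{align}
 &\text{the mutual information across } x \mapsto Q\tilde W_x \text{ exceeds } R'
 \text{ for all } Q \in \calQ_\Lambda, \label{eq:q1} \\
 &\max_{x,x'} \| U_{x'}\tilde W_x - U_x\tilde W_{x'} \|_1 \ge \delta
 \text{ for all } U \in \calU. \label{eq:q2}
\end{align}

We now quantize the states. For an integer $k$, let $\calT$ be the set of
$A \times \calZ$ stochastic matrices $T$ whose entries are multiples of $1/k$ and
for which $\|T - \tilde W^s\|_\infty \le 1/k$ for some $s$. Here $\|\cdot\|_\infty$
is the largest absolute entry. Consider the finite AVC with inputs $A$, states
$\calT$, outputs $\calZ$, channel matrix $T$ in state $T$, and state cost
\begin{align}
 \tilde l(T) \eqdef \inf \{ l(s) : \|T - \tilde W^s\|_\infty \le 1/k \}.
\end{align}
Each row of $k\tilde W^s$ is a convex combination of integer vectors with sum $k$,
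obtained by rounding its entries up or down. Hence $\tilde W^s$ is a convex
combination of matrices $T \in \calT$ with $\tilde l(T) \le l(s)$. In particular,
$\min \tilde l = 0$, and every admissible state sequence of the original channel
acts as a mixture of admissible sequences of the finite one. A code for the finite
AVC is therefore a code for the original AVC with no larger error probability.

It remains to check the hypotheses of Theorem \ref{thm:finite}. For each $T$, choose
$s(T)$ with $\|T - \tilde W^{s(T)}\|_\infty \le 1/k$ and
$l(s(T)) \le \tilde l(T) + 1/k$. Let $w = 1/(k\Lambda + 1)$. We lift a distribution
on $\calT$ to $\calS$ by applying $T \mapsto s(T)$ and then replacing the state by
$s_0$ with probability $w$. This changes the entries of the averaged channel matrix
by at most $1/k + w$. Since $(1-w)(\Lambda + 1/k) = \Lambda$, a distribution of cost
at most $\Lambda$ lifts into $\calQ_\Lambda$, and a family of average cost at most
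$\Lambda$ lifts into $\calU$.

Let $k$ be large. By \eqref{eq:q1} and the uniform continuity of mutual information
on $A \times \calZ$ stochastic matrices, the finite AVC has $I(P,\Lambda) > R$. By
\eqref{eq:q2}, it has no symmetrizer with $c(P) \le \Lambda$. So $R$ is achievable.
The codes use only letters of $A$, and are therefore spread.
\end{pf}

\begin{pf}[Proof of Lemma \ref{lem:two}]
Let $\theta = \epsilon/3$, and set
\begin{align}
 \tau = \min\Big\{ \frac14, \frac{\theta}{8\Lambda}, \frac{\theta^2}{32\Lambda} \Big\},
 \qquad \sigma = \frac{\theta}{2(\Lambda+\theta)}, \qquad \rho = \tau^2\theta\sigma.
\end{align}
Partition the indices into $B_1 = \{i : a_i > \tau^2\}$,
$B_2 = \{i \notin B_1 : a_i' > \tau^2\}$ and the remainder $B_0$. Say that a set $B$
of indices is {\em good} if
\begin{align}
 \sum_{i \in B} (\xi_i - a_i) \le \theta \quad \text{and} \quad
 \sum_{i \in B} (\xi_i' - a_i') \le \theta. \label{eq:good}
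\end{align}
The events that $B_0$, $B_1$ and $B_2$ are good are independent. If all three occur,
both total sums are at most $\Lambda$.

Consider $B_1$. By Markov's inequality, the first condition in \eqref{eq:good} fails
with probability at most $\Lambda/(\Lambda+\theta) = 1 - 2\sigma$. Also,
$\sum_{i \in B_1} a_i' \le \rho/\tau^2 = \theta\sigma$, so the second fails with
probability at most $\sigma$. Thus $B_1$ is good with probability at least $\sigma$.
Exchanging the two sums gives the same bound for $B_2$.

For $i \in B_0$, let $G_i = \{\xi_i + \xi_i' \le \tau\}$. Then
$\Pr[G_i^c] \le (a_i + a_i')/\tau \le 2\tau \le 1/2$. Since $1 - u \ge e^{-2u}$ on
$[0,1/2]$, the intersection $G$ of these events has probability at least
$e^{-4\Lambda/\tau}$. Given $G$, the pairs remain independent, and each $\xi_i$ is at
most $\tau$ and has mean at most $a_i/(1-2\tau) \le (1+4\tau)a_i$. Hence, given $G$,
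the sum $\sum_{i \in B_0} (\xi_i - a_i)$ has mean at most
$4\tau\Lambda \le \theta/2$ and variance at most $2\tau\Lambda$. By Chebyshev's
inequality, it exceeds $\theta$ with probability at most
$8\tau\Lambda/\theta^2 \le 1/4$. The same holds for the primed sum, so $B_0$ is good
with probability at least $\frac12 e^{-4\Lambda/\tau}$.

The lemma follows with $\pi = \frac12 \sigma^2 e^{-4\Lambda/\tau}$.
\end{pf}

\end{document}
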